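\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cC}{\mathcal C}
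\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bb}{\mathbb}

\title{Base loci of symmetric powers and of tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a symmetric power of a vector bundle is generated by global sections at a point. In characteristic zero we find the first tensor power that must be generated there. In positive characteristic a twist by a power of the determinant may be needed, and we find the optimal exponent in all cases but one. As a consequence, the descriptions of augmented and diminished base loci given by Fulger and Ray hold in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The positivity of a line bundle is read from the sections of its powers. A vector bundle $E$ of higher rank has several kinds of powers. The symmetric powers $S^nE$ are the ones that come from the geometry of $\bb P(E)$. The tensor powers $T^nE=E^{\otimes n}$ have better formal properties, and they surject onto all Schur functors of degree $n$. It is therefore useful to know when generation passes from the former to the latter.

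Let $X$ be a projective variety with an ample line bundle $A$. We say that a bundle is \emph{generated at} $x\in X$ if its global sections span its fiber at $x$. The points where this fails form its base locus $\Bs$. A point $x$ lies outside the \emph{augmented base locus} $\bb B_+(E)$ if $S^m(S^aE\otimes A^{-1})$ is generated at $x$ for some $a,m\geq1$. It lies outside the \emph{diminished base locus} $\bb B_-(E)$ if for every $a\geq 1$ there is $m\geq1$ such that $S^m(S^aE\otimes A)$ is generated at $x$. See \cite{BKKMSU,FR}. Fulger and Ray \cite[Theorem 1.1]{FR} prove that in characteristic zero one gets the same loci on replacing $S^mS^aE$ by $T^{ma}E$ or by $S^{ma}E$. Their passage from symmetric to tensor powers uses complete reducibility, and it spends a multiple of $A$ proportional to the exponent.

Our main result makes this passage in every characteristic, with no ample line bundle. Given $r\geq2$, $m\geq1$ and a prime $p$, let $q$ be the power of $p$ such that $q\leq m<pq$. Put
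\[
c(r,m,p)\coloneqq\begin{cases}
1&\text{if } r=2\text{ and }p\mid m,\\
2&\text{if }(r,m,p)=(3,2,2),\\
(r-2)(q-1)&\text{otherwise.}
\end{cases}
\]

\begin{theorem}[\S\ref{sec:zero}, \S\ref{sec:conclusion}]\label{thm:main}
Let $E$ be a vector bundle of rank $r\geq2$ and $L$ a line bundle on a scheme $X$. Assume that $S^mE\otimes L$ is generated at a point $x$ whose residue field has characteristic $p\geq0$.
\begin{enumerate}
\item If $p=0$, then $T^{mk}E\otimes L^k$ is generated at $x$ for all $k\geq r$.
\item If $p>0$, then
\[T^nE\otimes(\det E)^c\otimes L^k\]
is generated at $x$ whenever $n\geq0$, $c\geq c(r,m,p)$, $n+rc=mk$, and $k\geq k_0$. Here $k_0$ depends only on $r$, $m$ and $p$.
\end{enumerate}
\end{theorem}

\noindent Part (1) is a short consequence of Young's rule. It shows that in characteristic zero even the stable base locus $\bb B(E)=\bigcap_{m\geq1}\Bs(S^mE)$ equals $\bigcap_{n\geq1}\Bs(T^nE)$. In particular $E$ is strongly semiample in the sense of \cite{MU} if and only if some tensor power is globally generated. Schur functor decompositions are used for the perturbed statement in \cite{FR}, where the idea is credited to Fulger--Murayama and to Jager. Laytimi and Nahm use symmetrization of sections and the dominance order for related questions in \cite{LN1,LN2}.

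Most of our work goes into part (2). The closest earlier result that we know is due to Langer \cite{La}. He proves over any noetherian ring that weak positivity and ampleness with respect to an open set are preserved by tensor operations. This concerns large symmetric powers of a fixed tensor power, whereas here the tensor exponent grows. We use the Steinberg module to lift sections through a filtration of $T^nE$ by Schur functors. The value of $c(r,m,p)$ comes from a computation on Grassmannians.
\smallskip

Our second result says that the bounds are optimal, already on smooth projective varieties.

\begin{theorem}[\S\ref{sec:sharp}]\label{thm:sharp}
Fix $r\geq2$, $m\geq2$, and an algebraically closed field of characteristic $p\geq0$. There is a vector bundle $E$ of rank $r$ on a smooth projective variety over this field such that $S^mE$ is generated at the general point and:
\begin{enumerate}
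\item If $p=0$ and $0<n<mr$, then $T^nE$ is generated at no point.
\item If $p>0$, $(r,m,p)\neq(3,2,2)$, and $0\leq c<c(r,m,p)$, then for all large $n$ the bundle $T^nE\otimes(\det E)^c$ is generated at no point. For $(r,m,p)=(3,2,2)$ the same holds with $c=0$.
\end{enumerate}
\end{theorem}

\noindent Thus in characteristic $p>0$, generation of $S^mE$ at a point forces that of some tensor power exactly when $m<p$, or when $r=2$ and $p\nmid m$. For the single triple $(3,2,2)$ we do not know whether the optimal exponent is $1$ or $2$. We also do not make $k_0$ explicit.
\smallskip

The twist in Theorem \ref{thm:main} does not grow with $k$, so any ample perturbation absorbs it. This removes the restriction on the characteristic from the theorem of Fulger and Ray.

\begin{corollary}[\S\ref{sec:loci}]\label{cor:main}
Let $X$ be a projective scheme over any field, $A$ an ample line bundle, $E$ a vector bundle, and $x\in X$. The following are equivalent:
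\begin{enumerate}
\item $T^{ma}E\otimes A^{-m}$ is generated at $x$ for some $a,m\geq1$.
\item $x\notin\bb B_+(E)$.
\item $S^{ma}E\otimes A^{-m}$ is generated at $x$ for some $a,m\geq1$.
\end{enumerate}
If $(3)$ holds for $a$, then $(1)$ holds for $a+1$, and in characteristic zero for $a$ itself. Likewise, $\bb B_-(E)$ is unchanged if $S^mS^aE$ is replaced by $T^{ma}E$ or by $S^{ma}E$ in its definition.
\end{corollary}

\noindent Example \ref{ex:curve} shows that in positive characteristic $a+1$ cannot be replaced by $a$, even on a curve.

\section{From symmetric powers to tensor powers}

\subsection{Preliminaries}
Let $K$ be an algebraically closed field of characteristic $p\geq 0$. Let $V$ be a vector space of dimension $r\geq2$ over $K$, and put
\[G\coloneqq\GL(V),\qquad U\coloneqq S^mV,\qquad \delta\coloneqq\det V.\]
All modules are rational and finite dimensional. A module has \emph{degree} $a$ if the scalar matrices act through their $a$-th power.

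For a dominant weight $\lambda=(\lambda_1\geq\ldots\geq\lambda_r)$, let $\nabla(\lambda)=\nabla_V(\lambda)$ be the space of sections of the corresponding line bundle on the flag variety. We call $\lambda$ a \emph{partition} if $\lambda_r\geq0$, and we write $|\lambda|=\sum\lambda_i$. Put $\omega_j=(1^j,0^{r-j})$ and $\rho=(r-1,\ldots,1,0)$. Then $\nabla(n\omega_1)=S^nV$ and $\nabla(\omega_j)=\bigwedge^jV$. A $G$-module is \emph{good} if it has a filtration with factors of the form $\nabla(\lambda)$. It is \emph{tilting} if both it and its dual are good.

\begin{remark}\label{rmk:facts}
We use the following standard facts. See \cite[II.3.18--19, II.4.13--21, II.14.20]{Jan}.
\begin{enumerate}
\item Tensor products, extensions and direct summands of good modules are good. So is the cokernel of an injection between good modules. If $B^*$ and $B'$ are good, then $\Ext^1_G(B,B')=0$.
\item $T^nV$ is tilting. The factors of its filtration are modules $\nabla(\lambda)$ with $\lambda$ a partition of $n$. The kernel of $T^nV\to S^nV$ is good.
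\item The multiplication maps $\nabla(\lambda)\otimes\nabla(\mu)\to\nabla(\lambda+\mu)$ are surjective. In particular, for a partition $\lambda$ there are surjections
\[T^{|\lambda|}V\to T_\lambda\coloneqq\bigotimes_{j=1}^r T^{\lambda_j-\lambda_{j+1}}\bigl({\textstyle\bigwedge^j}V\bigr)\to\nabla(\lambda),\qquad\text{where }\lambda_{r+1}=0.\]
\item Let $p>0$ and let $q\geq 1$ be a power of $p$. The \emph{Steinberg module} $\St_q\coloneqq\nabla((q-1)\rho)$ has dimension $q^{r(r-1)/2}$. It is simple, even over the kernel of the $q$-power Frobenius of $G$, and $\St_q^*\simeq\St_q\otimes\delta^{-(r-1)(q-1)}$. If $B$ is good and $B^{[q]}$ is its twist by the $q$-power Frobenius, then $\St_q\otimes B^{[q]}$ is good.
\end{enumerate}
\end{remark}

A representation $M$ of $\GL_r$ over $\bb Z$, free as a $\bb Z$-module, assigns to each bundle $E$ of rank $r$ a bundle $M(E)$, functorially in $M$. Over $K$ the same holds for $G$-modules. We will prove Theorem \ref{thm:main} through the following observation.

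\begin{remark}\label{rmk:transfer}
Suppose that a map $(T^kS^m\bb Z^r)^{\oplus b}\to M$ of such representations becomes surjective over the residue field of $x$. It induces a map
\[\bigl(T^k(S^mE\otimes L)\bigr)^{\oplus b}\to M(E)\otimes L^k\]
that is surjective at $x$. Hence $M(E)\otimes L^k$ is generated at $x$ if $S^mE\otimes L$ is.
\end{remark}

\subsection{Characteristic zero}\label{sec:zero}

\begin{lemma}\label{lem:kostka}
Let $p=0$ and let $\lambda$ be a partition of $mk$. Then $\nabla(\lambda)$ occurs in $T^kU$ if and only if $\lambda$ has at most $k$ nonzero parts.
\end{lemma}
\begin{proof}
By Young's rule the multiplicity is the Kostka number $K_{\lambda,(m^k)}$. It is positive if and only if $\lambda_1+\ldots+\lambda_i\geq mi$ for all $i\leq k$; see \cite[\S2.2, \S8.3]{Ful}. The inequality for $i=k$ says that $\lambda$ has at most $k$ nonzero parts. It implies the others because $\lambda$ is nonincreasing.
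\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.(1)]
For $k\geq r$, every simple summand of $T^{mk}\bb Q^r$ occurs in $T^kS^m\bb Q^r$. Thus the former is a quotient of a direct sum of copies of the latter. Clear denominators and apply Remark \ref{rmk:transfer}.
\end{proof}

\subsection{Lifting via the Steinberg module}
For the rest of this section $p>0$.

\begin{lemma}\label{lem:steinberg}
Let $q$ be any power of $p$ with $m<pq$. For all $k\geq0$ the natural surjection
\[\St_q\otimes T^{mk}V\to\St_q\otimes T^kU\]
splits. In particular $\St_q\otimes T^kU$ is tilting.
\end{lemma}

\noindent The point is that one Steinberg module serves for all $k$. Compare with Andersen's result \cite[Proposition 4.4]{An} that the modules $B$ with $\St_q\otimes B$ good are closed under tensor products.

\begin{proof}
We first show that $\St_q\otimes U^*$ is good. Let $\mathfrak a\subset\Sym V$ be the ideal generated by $V^{[q]}\subseteq S^qV$, and put $\overline S=\Sym V/\mathfrak a$. This ideal is generated by a regular sequence. Its powers therefore induce a filtration of $U$ with factors $(S^aV)^{[q]}\otimes\overline S_{m-qa}$. Here $a<p$, so $S^aV$ is a direct summand of $T^aV$, and $(S^aV)^*$ is good. Multiplication in $\overline S$ gives $\overline S_i^{\,*}\simeq\overline S_{r(q-1)-i}\otimes\delta^{1-q}$. It is then enough to show that $\St_q\otimes B^{[q]}\otimes\overline S_i$ is good whenever $B$ is. The Koszul complex gives this module a finite left resolution with terms
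\[\St_q\otimes\bigl(B\otimes{\textstyle\bigwedge^h}V\bigr)^{[q]}\otimes S^{i-qh}V.\]
Parts (4) and (1) of Remark \ref{rmk:facts} show that these terms are good, and then that the module they resolve is good.

Thus $(\St_q\otimes U)^*$ is good. For $k=1$ the kernel of the surjection is also good, so the surjection splits. For general $k$, apply this splitting to $\St_q$ and each of the $k$ factors $U$ in turn.
\end{proof}

From now on $q\leq m<pq$. We write $\St\coloneqq\St_q$ and $c_0\coloneqq c(r,m,p)$.

\begin{definition}
Let $\Gamma\subseteq G$ be a closed subgroup. Denote by $\cC(\Gamma)$ the class of $\Gamma$-modules $M$ that admit a $\Gamma$-linear surjection $N\to M$, where $N$ is a finite direct sum of tensor powers of $U$. Denote by $\cD(\Gamma)$ the class of those $M$ for which such a surjection factors as
\[N\to\St\otimes B\to M\]
for some $\Gamma$-module $B$.
\end{definition}

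\noindent Both classes are closed under direct sums, quotients, and tensor products with members of $\cC(\Gamma)$.

\begin{remark}\label{rmk:tilting}
A map $N\to\St\otimes B$ corresponds to a map $\St^*\otimes N\to B$, so it factors through the coevaluation $N\to\St\otimes\St^*\otimes N$. We may therefore always take $B=\St^*\otimes N$ in the definition. Then $\St\otimes B$ is tilting by Lemma \ref{lem:steinberg}.
\end{remark}

Global generation is not preserved by extensions. The class $\cD(G)$ is designed to get around this.

\begin{lemma}\label{lem:extension}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of $G$-modules with $M'$ good. If $M'$ and $M''$ are in $\cD(G)$, then so is $M$.
\end{lemma}
\begin{proof}
Choose a surjection $N\to\St\otimes B\to M''$ with $\St\otimes B$ tilting. Since $\Ext^1_G(\St\otimes B,M')=0$, the second map lifts to $M$. Take the direct sum with a surjection onto $M'$ of the required form.
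\end{proof}

\subsection{Reduction to Grassmannians}
For $1\leq j\leq r$, fix an exact sequence $0\to F\to V\to Q\to0$ with $\dim Q=j$. Let $P_j\subseteq G$ be its stabilizer. Modules over $P_j$ correspond to homogeneous bundles on $\Gr_j=G/P_j$. The module $\det Q$ gives the Pl\"ucker bundle $\cO(1)$. For a partition $\mu$, the bundle given by
\[M_j(\mu)\coloneqq\nabla_Q(\mu_1,\ldots,\mu_j)\otimes\nabla_F(\mu_{j+1},\ldots,\mu_r)\]
has $\nabla(\mu)$ as its space of sections.

\begin{lemma}\label{lem:t0}
There is a positive multiple $t_0$ of $m$ such that for every $j$:
\begin{enumerate}
\item $\nabla(t\omega_j)\in\cC(G)$ for all nonnegative multiples $t$ of $t_0$.
\item If $W$ is a $\GL(Q)$-module of degree divisible by $m$, then $W\otimes(\det Q)^t\in\cC(P_j)$ for all large multiples $t$ of $t_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $n_j=\dim S^mQ$ and write $\det S^mQ=(\det Q)^{a_j}$. The rule $Q\mapsto S^mQ$ maps $\Gr_j$ injectively to a Grassmannian of quotients of $U$. Its differential sends $\gamma\in\Hom(F,Q)$ to the map $F\cdot S^{m-1}V\to S^mQ$ given by $f\cdot u\mapsto\gamma(f)\cdot\overline u$. This differential is injective, so we have a closed immersion. Therefore $T^s(\bigwedge^{n_j}U)\to\nabla(sa_j\omega_j)$ is surjective for all large $s$. Take for $t_0$ a large common multiple of $m$ and the $a_j$.

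(2) Call a direct sum of modules $T^a(S^mQ)\otimes T^b(S^mQ)^*$ a \emph{mixed tensor space}. Let $\cC'$ be the class of their quotients. The action of $\GL(Q)$ on $S^mQ$ has as kernel the group scheme of $m$-th roots of unity, which acts trivially on $W$. By \cite[\S3.5]{Wa}, it follows that $W$ is a quotient of a submodule $W_1$ of a mixed tensor space. Then $W_1^*\in\cC'$. Taking exterior powers, $W_1\otimes(\det W_1)^{-1}$ and $(\det W_1)^{-1}$ are in $\cC'$. The characters in $\cC'$ form a submonoid of $\bb Z$ that contains $\pm a_j$, hence a subgroup. Thus $\det W_1$, and then $W_1$ and $W$, are in $\cC'$. Conclude by using $(S^mQ)^*\otimes\det S^mQ\simeq\bigwedge^{n_j-1}S^mQ$ and the surjection $U\to S^mQ$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\mu$ be a partition with $\mu_r\geq c_0$ and with $|\mu|$ divisible by $m$. For every $j$ there is a nonnegative multiple $t$ of $t_0$ such that $M_j(\mu)\otimes(\det Q)^t\in\cD(P_j)$.
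\end{proposition}

\begin{proof}[Proof when $j\geq2$ or $p\nmid m$]
We claim that $M_j(\mu)$ is a quotient of a $P_j$-module of degree $|\mu|$ of the form
\begin{equation}\label{eq:cover}
\St\otimes W\otimes T^aV,
\end{equation}
where $W$ is a $\GL(Q)$-module. For $j=r$, take $W=\St^*\otimes\nabla(\mu)$ and $a=0$.

Let $j<r$. We have $M_j((q-1)\rho)=W_1\otimes\St_F$, where $\St_F$ is the Steinberg module of $\GL(F)$, and $W_1$ is that of $\GL(Q)$ up to a character. This module is simple, so the evaluation map $\St\to W_1\otimes\St_F$ is surjective. We obtain surjections
\[\St\otimes W_1^*\otimes\St_F\to\St_F\otimes\St_F\to(\det F)^{(r-j-1)(q-1)}.\]
Since $\mu_r\geq(r-2)(q-1)\geq(r-j-1)(q-1)$, the module $\nabla_F(\mu_{j+1},\ldots,\mu_r)$ is the product of this character with a quotient of a tensor power of $F$. The module $\St_F$ is also a quotient of a tensor power of $F$. Finally, $F$ is a quotient of $\bigwedge^{j+1}V\otimes(\det Q)^{-1}$. The claim follows.

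Differentiation gives maps $U\to V\otimes S^{m-1}V\to V\otimes S^{m-1}Q$, hence a $P_j$-linear map
\begin{equation}\label{eq:gradient}
U\otimes(S^{m-1}Q)^*\to V.
\end{equation}
Let $\ell\in Q^*\subseteq V^*$ and $v\in V$ satisfy $\ell(v)=1$. Paired with evaluation at $\ell$, the element $v^m$ is sent to $mv$, and $v^{m-1}f$ is sent to $f$ for $f\in\ker\ell$. So \eqref{eq:gradient} is surjective if $p\nmid m$. If $j\geq2$ it is surjective as well, because its image contains two distinct hyperplanes.

Since $\St$ is a quotient of a tensor power of $V$, we deduce that \eqref{eq:cover} is a quotient of some $W'\otimes T^bU$. Here $W'$ is a $\GL(Q)$-module of degree $|\mu|-mb$. By Lemma \ref{lem:t0}.(2), the twist of \eqref{eq:cover} by $(\det Q)^t$ is in $\cC(P_j)$ for large multiples $t$ of $t_0$. It has $\St$ as a tensor factor, so its quotients are in $\cD(P_j)$.
\end{proof}

\subsection{Exponents divisible by the characteristic}
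Assume now that $j=1$ and $p\mid m$. Then \eqref{eq:gradient} is not surjective, and we use higher derivatives.

Let $H\subset P_1$ be the subgroup that acts trivially on $Q$. Put $d=r-1$. Choose a basis $v,f_1,\ldots,f_d$ of $V$ with $f_i\in F$. Then $H=\GL(F)\ltimes F$, where $\eta\in F$ acts by $v\mapsto v+\eta$. As $H$-modules, $\delta\simeq\det F$. Let $\fm\subset\cO$ be the ideal sheaf of the $H$-fixed point $[Q]\in\bb P(V)$.

\begin{lemma}\label{lem:jets}
The following modules are in $\cC(H)$:
\begin{enumerate}
\item $F$.
\item A submodule of $T^2V$ that contains $v\otimes f+f\otimes v$ for all $f\in F$.
\item $\bigwedge^2V$, if $p=2$.
\item $\cO/\fm^n$ and $\fm/\fm^n$, for all $n\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of \eqref{eq:gradient} is $F$. Differentiating twice gives an $H$-linear map $U\to T^2V\otimes S^{m-2}Q\simeq T^2V$. For $f,f'\in F$ it satisfies
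\[v^m\mapsto0,\qquad v^{m-1}f\mapsto-(v\otimes f+f\otimes v),\qquad v^{m-2}ff'\mapsto f\otimes f'+f'\otimes f,\]
and it kills the remaining monomials. Its image gives (2), and is isomorphic to $\bigwedge^2V$ when $p=2$.

For (4), let $b=mp^h$ with $p^h\geq n$. Then $v^b$ is an $H$-invariant generator of $\cO(b)\otimes\cO/\fm^n$. Hence $\cO/\fm^n$ is a quotient of $S^bV\in\cC(H)$. It has $\fm/\fm^n$ as a direct summand.
\end{proof}

\begin{remark}\label{rmk:splitting}
We recall the standard Frobenius splitting of the flag variety; see \cite[\S1.3, \S2.3]{BK}. The trace of the $q$-power Frobenius gives a $G$-linear map
\[\Tr:\nabla(2(q-1)\rho)\to\delta^{(r-1)(q-1)}.\]
For a basis $v_1,\ldots,v_r$ of $V$, the anticanonical section
\[\tau=\prod_{i=1}^{r-1}(v_1\wedge\ldots\wedge v_i)\cdot(v_{i+1}\wedge\ldots\wedge v_r)\in\nabla(2\rho)\]
satisfies $\Tr(\tau^{q-1})\neq0$. (For $q=p$ this says that $\tau^{p-1}$ is a splitting up to a scalar. The general case follows by iterating the splitting.)
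\end{remark}

\begin{lemma}\label{lem:det}
We have $\delta^{c_0}\in\cD(H)$.
\end{lemma}
\begin{proof}
\emph{The case $r=2$.} Let $Z\subset\bb P^1$ be defined by $\fm^q$. The section $v^q$ trivializes $\cO(q)|_Z$ equivariantly, and $\fm\simeq\delta\otimes\cO(-1)$. Thus
\[\fm/\fm^{q+1}\simeq\delta\otimes H^0(Z,\cO(q-1))\simeq\delta\otimes S^{q-1}V=\delta\otimes\St.\]
This module is in $\cC(H)$, and it surjects onto $\delta$.
\smallskip

\noindent\emph{The case $(r,m,p)=(3,2,2)$.} Here $\St$ is a quotient of $V\otimes\bigwedge^2V$, and $V\otimes\delta\simeq\bigwedge^2\bigwedge^2V$. By Lemma \ref{lem:jets}, the module $\St\otimes\delta\otimes F$ is in $\cC(H)$. It surjects onto $F\otimes\delta\otimes F$, hence onto $\delta^2$.
\smallskip

In the remaining cases $d\geq2$ and $c_0=(r-2)(q-1)$. Apply Remark \ref{rmk:splitting} to the basis $v,f_1,\ldots,f_d$. Then $\tau=\sigma\theta$, where $\sigma=f_1\wedge\ldots\wedge f_d$ spans a copy of $\delta$ in $\bigwedge^dV$, and
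\[\theta=v\cdot f_d\cdot\prod_{i=1}^{d-1}(v\wedge f_1\wedge\ldots\wedge f_i)\cdot\prod_{i=2}^{d-1}(f_i\wedge\ldots\wedge f_d).\]
It is enough to prove the following statement.
\begin{itemize}
\item[$(*)$] There are $B\in\cC(H)$ and an $H$-linear map $B\otimes\delta^{q-1}\to\St\otimes\St$ whose composition with the multiplication map has $\tau^{q-1}$ in its image.
\end{itemize}
Indeed, $\Tr$ then gives a surjection $B\to\St\otimes\St\otimes\delta^{1-q}\to\delta^{(r-2)(q-1)}$.

Call an element of $\nabla(\lambda)$ \emph{accessible} if it comes from an $H$-submodule of $T_\lambda$ that belongs to $\cC(H)$. Linear combinations and products of accessible elements are accessible. So are the elements of $\bigwedge^iF$. Since $T_{2(q-1)\rho}=T_{(q-1)\rho}\otimes T_{(q-1)\rho}$ maps to $\St\otimes\St$ compatibly with multiplication, $(*)$ holds if $\theta^{q-1}$ is accessible.
\smallskip

\noindent\emph{The case $p>2$.} We use Lemma \ref{lem:jets}.(2). The tensor $v\otimes f_d+f_d\otimes v$ maps to $2vf_d$, so $vf_d$ is accessible. Next take two copies of $v\otimes f_1+f_1\otimes v$. Wedge their first factors together and their second factors together. The result is $-2(v\wedge f_1)\otimes(v\wedge f_1)$. After wedging both factors with $f_2\wedge\ldots\wedge f_i$, we see that $(v\wedge f_1\wedge\ldots\wedge f_i)^2$ is accessible. Thus $\theta^2$ is accessible. So is $\theta^{q-1}$, because $q-1$ is even.
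\smallskip

\noindent\emph{The case $p=2$ and $r\geq4$.} By Lemma \ref{lem:jets}.(3), the wedge of $v$ with one or more vectors of $F$ is accessible. This covers every factor of $\theta$ that involves $v$, except $v$ itself. Since $d\geq3$, the element $f_{d-1}\wedge f_d$ is another factor of $\theta$. The Pl\"ucker relation
\[v\cdot(f_{d-1}\wedge f_d)=f_{d-1}\cdot(v\wedge f_d)+f_d\cdot(v\wedge f_{d-1})\]
shows that their product is accessible. Hence so is $\theta$.
\smallskip

\noindent\emph{The case $p=2$, $r=3$ and $m\geq4$.} Here $q\geq4$ and $\theta=vf_2\cdot(v\wedge f_1)$. Put $J=F\cdot V\subset S^2V$. Division by $v^2$ gives $J\simeq\fm/\fm^3$, so $J\in\cC(H)$.

We first show that $V\otimes T^2F\in\cC(H)$. As a $\GL(F)$-module, the quotient $(J\otimes J)/(S^2F\otimes S^2F)$ is $T^2F\oplus Y$, where $Y=(S^2F\otimes F)\oplus(F\otimes S^2F)$. The subgroup $F\subset H$ acts through the map
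\[\iota:F\otimes T^2F\to Y,\qquad\eta\otimes f\otimes f'\mapsto(\eta f\otimes f',\ f\otimes\eta f').\]
An element of $\ker\iota$ is an alternating trilinear form on the plane $F^*$, so $\iota$ is injective. In characteristic $2$, the module $T^3F$ is a direct sum of copies of the simple tilting modules $S^3F$ and $F\otimes\det F$. Hence $Y$ is semisimple, and $\iota$ has a $\GL(F)$-linear retraction. Together with the identity of $T^2F$, it defines an $H$-linear surjection $J\otimes J\to V\otimes T^2F$.

Next we show that $\St_4\otimes T^2F\in\cC(H)$. Let $\Omega$ be the cotangent bundle of $\bb P^2=\bb P(V)$. Let $Z$ be defined by the Frobenius power $\fm^{[4]}$. Consider the restriction map
\[\St_4=\nabla(6,3,0)=H^0(\bb P^2,S^3\Omega\otimes\cO(9))\to H^0(Z,S^3\Omega\otimes\cO(9)).\]
It is nonzero, and it is equivariant for the kernel of the $4$-power Frobenius. Both sides have dimension $64$, so it is an isomorphism by Remark \ref{rmk:facts}.(4). The section $v^8$ gives an $H$-linear isomorphism $\cO(9)|_Z\simeq\cO(1)|_Z$. Therefore $\St_4$ is a quotient of $T^3H^0(Z,\Omega|_Z)\otimes V$. Moreover $H^0(Z,\Omega|_Z)$ is a quotient of $T^2H^0(Z,\cO_Z)$ via $g\otimes g'\mapsto g\,dg'$, so it is in $\cC(H)$ by Lemma \ref{lem:jets}.(4). The assertion now follows from the previous paragraph.

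We conclude that
\[B\coloneqq\St_4\otimes T^3F\otimes T^{q-4}J\otimes T^{q-4}\bigl({\textstyle\bigwedge^2}V\bigr)\in\cC(H).\]
The image of $B$ under multiplication contains
\[\bigl(v^3(v\wedge f_1)^3\bigr)\cdot f_2^3\cdot(vf_2)^{q-4}\cdot(v\wedge f_1)^{q-4}=\theta^{q-1}.\]
By Lemma \ref{lem:steinberg}, applied to $\St_4$ and $S^2V$, this multiplication map factors through $\St_4\otimes T^{2q-5}V\otimes T^{q-4}(\bigwedge^2V)$. After tensoring with $\sigma^{\otimes(q-1)}$ we land in
\[\bigl(\St_4\otimes T_{(q-4)\rho}\bigr)\otimes T_{(q-1)\rho},\]
which multiplies into $\St\otimes\St$. This proves $(*)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local} when $j=1$ and $p\mid m$]
As an $H$-module, $M_1(\mu)$ is a quotient of $\delta^{c_0}\otimes T^aF$ for some $a\geq 0$. By Lemmas \ref{lem:jets} and \ref{lem:det}, there is an $H$-linear surjection $N\to\St\otimes B\to M_1(\mu)$. Since $U$ surjects onto the trivial $H$-module $S^mQ$, we may assume that $N$ is a direct sum of copies of a single $T^kU$, with $t=mk-|\mu|$ a positive multiple of $t_0$. The group $P_1$ is the direct product of $H$ and the scalars. Let the scalars act on $B$ so that $\St\otimes B$ has degree $mk$. Then the maps $N\to\St\otimes B\to M_1(\mu)\otimes Q^t$ are $P_1$-linear.
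\end{proof}

\subsection{Generation of tensor powers}\label{sec:conclusion}

\begin{proposition}\label{prop:global}
There is $k_0$ such that $\nabla(\lambda)\in\cD(G)$ for every partition $\lambda$ with $\lambda_r\geq c_0$ and $|\lambda|=mk$, where $k\geq k_0$.
\end{proposition}
\begin{proof}
Fix $\mu$ and $j$ as in Proposition \ref{prop:local}. It gives maps of homogeneous bundles on $\Gr_j$,
\[N\otimes\cO\to\St\otimes\mathcal B\to\mathcal M(t),\]
whose composition is surjective. Here $\mathcal M$ corresponds to $M_j(\mu)$. Twist by $\cO(s)$, with $s$ a large multiple of $t_0$, and take sections. By Serre vanishing, the composition
\[N\otimes\nabla(s\omega_j)\to\St\otimes H^0(\mathcal B(s))\to\nabla(\mu+(t+s)\omega_j)\]
is surjective. Its source is in $\cC(G)$ by Lemma \ref{lem:t0}.(1). Thus $\nabla(\mu+bt_0\omega_j)\in\cD(G)$ for all large $b$.

Any $\lambda$ as in the statement can be written as $\mu+t_0\sum_jb_j\omega_j$ with $b_j\geq0$, where
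\[c_0\leq\mu_r<c_0+t_0\qquad\text{and}\qquad0\leq\mu_j-\mu_{j+1}<t_0\ \text{ for }j<r.\]
There are finitely many such $\mu$, and $m$ divides $|\mu|$. If $|\lambda|$ is large enough, then some $b_j$ is so large that $\nabla(\mu+b_jt_0\omega_j)\in\cD(G)$. Now $\nabla(\lambda)$ is a quotient of the tensor product of this module with the modules $\nabla(b_it_0\omega_i)\in\cC(G)$ for $i\neq j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.(2)]
Take $K=\overline{\bb F}_p$ and $k_0$ as in Proposition \ref{prop:global}. The module $M=T^nV\otimes\delta^c$ has a filtration with factors $\nabla(\lambda)$, where $\lambda_r\geq c\geq c_0$ and $|\lambda|=mk$. By Lemma \ref{lem:extension} we get $M\in\cD(G)$. By Remark \ref{rmk:tilting} and comparison of degrees, $M$ is spanned by the images of the compositions
\[T^kU\to\St\otimes\St^*\otimes T^kU\xrightarrow{\ \gamma\ }M,\]
where the first map is the coevaluation and $\gamma$ runs over all $G$-linear maps.

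It remains to pass to $\bb Z$. These modules and the coevaluation have standard forms over $\bb Z$. Let $C$ be the resulting $\bb Z$-form of the good module $\Hom_K(\St\otimes\St^*\otimes T^kU,M)$. The group $H^1(\GL_{r,\bb Z},C)$ is finitely generated by \cite[II.B.5]{Jan}. Multiplication by $p$ is surjective on it, because $H^1(\GL_{r,\bb F_p},C/pC)=0$. Hence it has no $p$-torsion, and every invariant of $C/pC$ lifts to an invariant of $C$. So the maps $\gamma$ that are defined over $\bb Z$ span all the others over $K$. A finite direct sum of the corresponding compositions is then surjective modulo $p$. Apply Remark \ref{rmk:transfer}.
\end{proof}

\section{Optimality}\label{sec:sharp}

\subsection{A bundle with few sections}
Let $K$ have any characteristic, and put $\nu=\dim U$. A \emph{covariant} with values in a $G$-module $M$ is a $G$-equivariant morphism of varieties $U^{\nu}\to M$. We construct a projective variety on which all sections come from covariants. Spaces of universal sections also appear in \cite[\S3]{La}.

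\begin{lemma}\label{lem:universal}
There is a bundle $E$ of rank $r$ on a smooth projective variety $X$ such that $S^mE$ is generated at the general point, and such that $H^0(X,M(E))$ injects into the space of covariants with values in $M$, functorially in $M$.
\end{lemma}
\begin{proof}
Let $\mathcal Q$ be the universal rank $r$ quotient of $\cO^{\oplus(r+1)}$ on $\bb P^r$. Put $E_0=\mathcal Q\boxtimes\cO(1,-1)$ on $X_0=\bb P^r\times\bb P^1\times\bb P^1$. We claim that $H^0(X_0,B(E_0))=B^G$ for every $G$-module $B$. We may assume that $B$ has some degree $a$. Then $B(E_0)=B(\mathcal Q)\boxtimes\cO(a,-a)$ has no nonzero sections unless $a=0$. If $a=0$, its sections are the equivariant morphisms from the space of surjections $K^{r+1}\to V$ to $B$. These extend to $\Hom(K^{r+1},V)$ because the complement has codimension $2$. They are invariant under scaling, hence constant. This proves the claim.

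Let $X^\circ$ be the total space of $(S^mE_0)^{\oplus\nu}$. By the claim, the sections on $X^\circ$ of the pullback of $M(E_0)$ form the space $(K[U^\nu]\otimes M)^G$ of covariants. Let $\pi:X\to X_0$ be the projective completion of $X^\circ$, with divisor at infinity $X_\infty$. Put $E=\pi^*E_0(X_\infty)$. Restriction to $X^\circ$ gives the required injection. The $\nu$ tautological sections of $\pi^*S^mE_0$ have simple poles along $X_\infty$, so they extend to sections of $S^mE$. They generate it at the general point.
\end{proof}

\subsection{Vanishing of covariants}
Let $p>0$ and $q\leq m<pq$. The obstruction that we use is that an infinitesimal automorphism of $V$ can fix the $q$-th power of a vector in $S^qV$ while it moves all its tensor powers.

\begin{proposition}\label{prop:vanishing}
Let $n\geq1$ and $n+rc=mk$. Let $\Phi:U^\nu\to T^nV\otimes\delta^c$ be a covariant, and let $\varphi:U^\nu\to S^nV\otimes\delta^c$ be its composition with the projection. Put $D=(r-2)(q-1)$. Then $\varphi=0$ in each of the following cases:
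\begin{enumerate}
\item $p\mid m$ and $c=0$.
\item $0\leq c<D$ and $k\geq(r+1)D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a basis $v,y,z_1,\ldots,z_{r-2}$ of $V$. For a word $w$ of length $n$ in these letters, let $\Phi_w$ be the corresponding coefficient of $\Phi$. Let $\varphi_j$ be the coefficient of $v^{n-j}y^j$ in $\varphi$. It is the sum of the $\Phi_w$ over the words in $v$ and $y$ that have $j$ letters $y$. Assume that $\varphi\neq0$. Then $\varphi_0\neq0$, because $\varphi_0$ is obtained by evaluating $\varphi$ at a nonzero element of $V^*$, and $G$ permutes these elements transitively.

Each coordinate function on $U^\nu$ is the coefficient of a monomial in one of the $\nu$ forms. Define its \emph{$y$-weight} to be the exponent of $y$ in that monomial, and similarly for $z_l$. By equivariance for the diagonal torus, $\varphi_0$ is homogeneous of degree $k$, of $y$-weight $c$, and of $z_l$-weight $c$ for all $l$. For $\alpha\in K^\nu$ and $s\in U$, write $\alpha s=(\alpha_1s,\ldots,\alpha_\nu s)$.
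\smallskip

(1) Here $\varphi_0$ involves only the coefficients of $v^m$. So for some $\alpha$, the tensor $\Phi(\alpha v^m)$ has nonzero coefficient on $v^{\otimes n}$. Consider the substitution $v\mapsto v+\varepsilon y$ over $K[\varepsilon]/(\varepsilon^2)$. It fixes $\alpha v^m$, but it changes the coefficient of $y\otimes v^{\otimes(n-1)}$ in $\Phi(\alpha v^m)$. This contradicts equivariance.
\smallskip

(2) Consider the polynomials
\[\psi_j(\alpha,u)\coloneqq\varphi_j(\alpha v^{m-q}y^q+u),\qquad\alpha\in K^\nu,\ u\in U^\nu.\]

\noindent\emph{Step 1. If $j\geq D$, then every monomial of $\psi_j$ has $y$-weight at least $D$ in $u$.}
Let $h$ be the substitution $y\mapsto y+\sum_l\varepsilon_lz_l$ over $K[\varepsilon_1,\ldots,\varepsilon_{r-2}]/(\varepsilon_1^q,\ldots,\varepsilon_{r-2}^q)$. It has determinant $1$, and it fixes $v^{m-q}y^q$. Therefore
\[\Phi(\alpha v^{m-q}y^q+hu)=h\,\Phi(\alpha v^{m-q}y^q+u).\]
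Let $w$ be a word in $v$ and $y$ with at least $D$ letters $y$. Form a word $w'$ by replacing, for each $l$, exactly $q-1$ of these letters by $z_l$. Compare the coefficients of $(\varepsilon_1\cdots\varepsilon_{r-2})^{q-1}w'$ on the two sides. On the right we get $\Phi_w(\alpha v^{m-q}y^q+u)$. In the coordinates of $hu$, each factor $\varepsilon_l$ comes with an increase of the $y$-weight by one. So on the left we get a polynomial all of whose monomials have $y$-weight at least $D$ in $u$. Now sum over $w$.
\smallskip

\noindent\emph{Step 2. For some $j\geq D$, some monomial of $\psi_j$ has $y$-weight at most $c$ in $u$.}
With scalar variables $\xi$ and $\zeta$, expand
\[\varphi_0\bigl(\alpha(\xi v^m+\zeta v^{m-q}y^q)+u\bigr)=\sum_{b,i}\xi^{k-b-i}\zeta^i\chi_{b,i}(\alpha,u).\]
Here $\chi_{b,i}$ has degree $b$ and $y$-weight $c-qi$ in $u$. By the weight conditions, each monomial of $\varphi_0$ has at most $(r-1)c$ factors that are not coefficients of $v^m$. Specializing to those $u$ in which $v^m$ does not appear, we find $b\leq(r-1)c$ with $\chi_{b,0}\neq0$. Fix this $b$, and let $i$ be maximal with $\chi_{b,i}\neq0$. Note that $qi\leq c$.

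Let $g_t$ be the substitution $y\mapsto y+tv$. Equivariance gives $\sum_jt^j\varphi_j(s)=\varphi_0(g_ts)$ for $s\in U^\nu$. Hence
\[\sum_jt^j\psi_j(\alpha,u)=\varphi_0\bigl(\alpha(t^qv^m+v^{m-q}y^q)+g_tu\bigr).\]
The part of degree $b$ in $u$ on the right is $\sum_{i'\leq i}t^{q(k-b-i')}\chi_{b,i'}(\alpha,g_tu)$. Its term of lowest order in $t$ is $t^{q(k-b-i)}\chi_{b,i}(\alpha,u)$. Thus $\chi_{b,i}$ is the part of degree $b$ in $u$ of $\psi_j$, where
\[j=q(k-b-i)\geq k-b-c\geq k-rc\geq D.\]
This proves Step 2. Since $c<D$, the two steps contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $X$ and $E$ from Lemma \ref{lem:universal}. A module whose degree is not divisible by $m$ receives no nonzero covariant. So we may assume that $n=mk$ in (1), and that $n+rc=mk$ in (2).

(1) Here $1\leq k<r$ and $k+1\leq mk$. Hence $T^{mk}V$ has a summand $\nabla(\lambda)$ where $\lambda$ has $k+1$ nonzero parts. By polarization, a nonzero covariant with values in $\nabla(\lambda)$ would give a nonzero map $T^kU\to\nabla(\lambda)$. Lemma \ref{lem:kostka} excludes this. So $T^{mk}E$ has a nonzero summand without sections.

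(2) For large $n$, Proposition \ref{prop:vanishing} shows that every section of $T^nE\otimes(\det E)^c$ maps to zero in the quotient bundle $S^nE\otimes(\det E)^c$.
\end{proof}

\begin{question}
Does Theorem \ref{thm:main}.(2) hold with $c=1$ when $(r,m,p)=(3,2,2)$?
\end{question}

\section{Augmented and diminished base loci}\label{sec:loci}

Let $X$ be a projective scheme over a field, with an ample line bundle $A$.

\begin{lemma}\label{lem:bounded}
If $S^mE\otimes L$ is generated at $x$, then there is an integer $b$ such that $T^{mk}E\otimes L^k\otimes A^b$ is generated at $x$ for all $k\geq0$.
\end{lemma}
\begin{proof}
We may assume that $E$ has constant rank $r\geq2$. In characteristic zero put $h=0$. Otherwise choose $h$ with $mh\geq c(r,m,p)$. By Theorem \ref{thm:main}, the bundle
\[T^{mk}E\otimes L^k\otimes(\det E)^{mh}\otimes L^{rh}\]
is generated at $x$ for all but finitely many $k$. For large $b$, the line bundle $A^b\otimes(\det E)^{-mh}\otimes L^{-rh}$ is globally generated. So is $T^{mk}E\otimes L^k\otimes A^b$ for each of the finitely many remaining $k$.
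\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The surjections $T^{ma}E\to S^mS^aE\to S^{ma}E$ give $(1)\Rightarrow(2)\Rightarrow(3)$, and the corresponding implications for $\bb B_-(E)$.

Assume that $S^{ma}E\otimes A^{-m}$ is generated at $x$. In characteristic zero, so is $T^{mak}E\otimes A^{-mk}$ for large $k$, by Theorem \ref{thm:main}.(1). In general, Lemma \ref{lem:bounded} gives $b$ such that $T^{mak}E\otimes A^{b-mk}$ is generated at $x$ for all $k$. Take $k=(a+1)i$, with $i$ so large that $A^{mi-b}$ is globally generated. Put $m'=mai$. Then $T^{m'(a+1)}E\otimes A^{-m'}$ is generated at $x$.

For $\bb B_-(E)$, assume that for every $a$ some $S^{ma}E\otimes A^m$ is generated at $x$. Fix $a$, and apply the assumption to $2a$. By Lemma \ref{lem:bounded} there are $m$ and $b$ such that $T^{2mka}E\otimes A^{mk+b}$ is generated at $x$ for all $k$. For large $k$, the same then holds for $T^{2mka}E\otimes A^{2mk}$.
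\end{proof}

Without the perturbation, the base loci of symmetric and of tensor powers can be as far apart as possible.

\begin{example}\label{ex:curve}
Let $C$ be a smooth projective curve of genus at least $2$ over an algebraically closed field of characteristic $p>0$. Consider the nonsplit extension
\[0\to\omega_C\to E\to\cO_C\to0.\]
All sections of $E$ lie in $\omega_C$. For $n\geq1$ the bundle $T^nE$ surjects onto $E$, so it is generated at no point.

On the other hand, $S^pE$ is globally generated. To see this, consider its subbundles $E_i=\omega_C^i\otimes S^{p-i}E$. The bundle $E_2$ is an iterated extension of $\omega_C^2,\ldots,\omega_C^p$. So it is globally generated and $H^1(C,E_2)=0$. Since $E_1/E_2=\omega_C$ is globally generated, so is $E_1$. Finally, $S^pE$ contains the Frobenius pullback of $E$, which is an extension of $S^pE/E_1=\cO_C$ by $\omega_C^p$. This extension splits, so the section $1$ of $\cO_C$ lifts to $S^pE$.

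Thus $\bb B(E)=\emptyset$, while $\bigcap_{n\geq1}\Bs(T^nE)=C$. For $A$ ample, the bundle $E\otimes A$ satisfies condition (3) of Corollary \ref{cor:main} with $a=1$ at every point. It satisfies condition (1) with $a=1$ at no point.\qed
\end{example}

\end{document}
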